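\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\keywords{Reinforced random walk, ant random walk, zero range process, martingale}
\subjclass[2020]{60K35, 60J10, 60G42}

\begin{document}

\title{Competing reinforcements via two product martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erhard and Reis proved that finitely many ant random walks on a finite graph are eventually trapped in disjoint circuits, provided the reinforcement of positive crossing numbers dominates that of the others. We give a short, self-contained proof of this theorem, of its counterpart in the opposite regime, and of their phase transition for the non conservative zero range process. No reference process, coupling with urns or continuous time embedding is needed: the probabilistic input consists of two one-step identities for products along the trajectory. For the zero range process the argument gives the complete phase diagram.
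\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Description of the models}
This note concerns the two discrete time processes studied by Erhard and Reis~\cite{ER}. Both live on a finite connected graph $G$.

In the \emph{Non Conservative Zero Range process} (NCZR) each vertex carries a number of particles. A vertex with $k$ particles offers three kinds of moves:
\begin{itemize}
\item the creation of a particle, with weight $k^p$;
\item the annihilation of a particle, with weight $k^q$;
\item the jump of a particle to a given neighbour, with weight $k^r$.
\end{itemize}
At each step one move is drawn with probability proportional to its weight.

In the \emph{Multi Particle Ant Random Walk} (Ant RW), $N$ walkers move on $G$, one at a time. The \emph{crossing number} $c(v,w)$ counts their jumps from $v$ to $w$ minus their jumps from $w$ to $v$. A walker at $v$ gives to the neighbour $w$ the weight
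\begin{itemize}
\item $W_1(c(v,w))$ if $c(v,w)>0$;
\item $W_2(-c(v,w))$ if $c(v,w)\le 0$.
\end{itemize}
Full definitions are given in Sections~\ref{sec:NCZR} and~\ref{sec:Ant}. In both models one asks when the first mechanism takes over, and whether the process then localises.

For the NCZR the relevant events are:
\begin{itemize}
\item ${\rm Creat}$: all but finitely many steps are creations;
\item ${\rm Mon}$: all but finitely many steps are creations at one and the same vertex.
\end{itemize}

\begin{theorem}\label{thm:NCZR}
Let $G$ have at least two vertices and let $p,q,r\in\bb R$.
\begin{enumerate}
\item If $p\le 1+\max\{q,r\}$, then $\bb P({\rm Creat})=0$.
\item If $p>1+\max\{q,r\}$, then $\bb P({\rm Creat})=1$. In this case $\bb P({\rm Mon})=1$ if $p>1$, and $\bb P({\rm Mon})=0$ if $p\le1$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{ER} and settles the range $1+\max\{q,r\}<p\le 1$, which is left open there. (Throughout, statement numbers and comparisons refer to the arXiv version of~\cite{ER}.)

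For the Ant RW the events are:
\begin{itemize}
\item ${\rm Monot}$: every crossing number is eventually monotone in time;
\item ${\rm LocTrapp}$: ${\rm Monot}$ occurs, and there are vertex-disjoint circuits such that each walker eventually does nothing but go round one of them.
\end{itemize}

\begin{theorem}[{\cite[Theorem~1.2]{ER}}]\label{thm:power}
Let $G$ contain a circuit and let $p,q\in\bb R$. Let $W_1(k)=k^p$ and $W_2(k)=k^q$ for $k\ge1$, with arbitrary positive values at $0$.
\begin{enumerate}
\item If $p\le 1+q$, then $\bb P({\rm Monot})=0$.
\item If $p>1+\max\{q,0\}$, then $\bb P({\rm LocTrapp})=1$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{ER} is the extension of (2) to general $W_1$ and $W_2$. It is Theorem~\ref{thm:main} below, and we prove it under the original hypothesis. Two details of its original wording need correcting; see Remark~\ref{rem:wording}. The general counterpart of (1) is Theorem~\ref{thm:negative}.

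\subsubsection*{Literature on the two models}
Zero range processes with creation and annihilation were studied in \cite{AELM} in connection with condensation, and in \cite{FG} in connection with blow-up of reaction-diffusion equations. The Ant RW was introduced by Erhard, Franco and Reis~\cite{EFR}, who proved trapping for one walker with exponential weights. The closest work to ours is of course \cite{ER}, and we know of no other proof of its theorems. For reinforced processes in general see the survey~\cite{Pemantle}.

\subsubsection*{Comparison with urns and the Edge Reinforced Random Walk}
In an urn with feedback function $f$, one colour eventually receives all the balls when $\sum_k1/f(k)<\infty$. This is Rubin's theorem, proved by an embedding in continuous time; see the appendix of \cite{Davis}, or \cite[Theorem~3.6]{Pemantle}. The analogous localisation of the edge reinforced random walk on one edge is due, in increasing generality, to Limic~\cite{Limic}, Limic and Tarr\`es~\cite{LT}, and Cotar and Thacker~\cite{CT}, the last by a discrete method. In those models the counters only increase. Here they can also decrease, and the main task is to show that this eventually stops mattering.

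\subsubsection*{Main ideas of the proof}
The proof in \cite{ER} waits until every walker is next to an edge with a large crossing number. It then starts a reference walk on a random directed graph, bounds the Radon--Nikodym derivative between the two walks, and iterates along two interlaced sequences of stopping times. Finally it realises the reference walk by independent urns and applies Rubin's theorem. We work with the original chain only and use three observations.

First, declare some transitions good and charge a \emph{toll} $a$ for each of them. If the mean toll balances the probability of a bad step, then $\prod(1+a)$, killed at the first bad step, is a martingale. Whether bad steps cease is thus decided by adding up tolls along deterministic paths (Lemma~\ref{lem:toll}). We are free to choose how the toll is spread over the good transitions. For the NCZR a choice made site by site removes all estimates.

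Second, a walker can be unable to follow a positive crossing number only if it stands on a sink of $c$. Pushing such walkers along one fixed map clears all sinks in boundedly many moves, after which the problem cannot recur along a good path (Lemma~\ref{lem:escape}). These moves are simply counted as good, with a constant toll, so no preliminary stopping time is needed.

Third, a bounded complex product martingale shows that two competing counters cannot both tend to infinity (Lemma~\ref{lem:counters}). It applies directly to the edges leaving a vertex.

Several ingredients are not ours. The scheme of a uniform lower bound followed by renewal, the flow identity~\eqref{eq:flow}, and the idea of steering walkers to a fixed circuit come from \cite{EFR,ER}. The first product is an exponential martingale of the usual kind, and for the toll $\Upsilon^-/\Upsilon^+$ of Section~\ref{sec:proofs} it is the reciprocal of the derivative estimated in~\cite{ER}. Lemma~\ref{lem:counters} is a version of Rubin's theorem. Its proof is Rubin's argument with the explosion times replaced by their characteristic functions.

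\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} proves the two martingale lemmas.
\item Section~\ref{sec:NCZR} proves Theorem~\ref{thm:NCZR}.
\item Section~\ref{sec:Ant} defines the Ant RW and states the general theorems.
\item Section~\ref{sec:proofs} proves them, independently of Section~\ref{sec:NCZR}.
\item Appendix~\ref{sec:power} treats power functions and proves Theorem~\ref{thm:power}.
\end{itemize}
No result from the papers cited above is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and circuits}
We write $\bb N=\{0,1,2,\dots\}$. The graph $G=(V,E)$ is finite, connected and simple, $\Delta$ is its maximal degree, and $v\sim w$ means that $v$ and $w$ are neighbours. A \emph{circuit} is a cyclic sequence of at least three distinct vertices in which consecutive vertices are neighbours.

\subsection{Markov chains and tolls}
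Let $(\xi_n)_{n\ge 0}$ be a Markov chain on a countable set, with transition matrix $P$ and natural filtration $(\mc F_n)$. Suppose that each transition $(x,y)$ with $P(x,y)>0$ has been declared \emph{good} or \emph{bad}. A \emph{good path} is a finite or infinite path all of whose transitions are good. Let $\Gamma_n$ be the event that the first $n$ steps are good, and let $\Gamma=\bigcap_n\Gamma_n$.

A \emph{toll} is a function $a$ from the good transitions to $[0,\infty)$. The \emph{cost} of a good path is the sum of its tolls. Put
\[
\bar a(x)=\sum_{y:\,(x,y)\text{ good}}P(x,y)\,a(x,y),\qquad
b(x)=\sum_{y:\,(x,y)\text{ bad}}P(x,y).
\]

\begin{lemma}\label{lem:toll}
The following hold for every starting point.
\begin{enumerate}
\item[(a)] If $\bar a\ge b$ and there is $K<\infty$ such that every good path costs at most $K$, then almost surely there are finitely many bad steps.
\item[(b)] If $\bar a\le b$ and every infinite good path has infinite cost, then almost surely there are infinitely many bad steps.
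\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_n=\prod_{k<n}\big(1+a(\xi_k,\xi_{k+1})\big)$ on $\Gamma_n$, and $Z_n=0$ otherwise. Then $Z_0=1$ and
\[
\bb E[Z_{n+1}\mid\mc F_n]=Z_n\big(1-b(\xi_n)+\bar a(\xi_n)\big).
\]

In case (a), $1\le\bb E_x[Z_n]\le e^K\,\bb P_x(\Gamma_n)$, so $\bb P_x(\Gamma)\ge e^{-K}$ for all $x$. By the strong Markov property, the probability of at least $j$ bad steps is at most $(1-e^{-K})^j$.

In case (b), $\bb E_x[Z_n]\le1$, while $Z_n\to\infty$ on $\Gamma$. Fatou's lemma gives $\bb P_x(\Gamma)=0$ for all $x$. By the Markov property, each fixed time is almost surely followed by a bad step.
\end{proof}

\subsection{Two counters with feedback}
We keep the chain and its good and bad transitions.

\begin{lemma}\label{lem:counters}
Let $f:\{1,2,\dots\}\to(0,\infty)$ satisfy $\sum_k1/f(k)<\infty$, and let $\alpha,\beta$ be integer valued functions of the state. Assume that from each state $x$ with $\alpha(x),\beta(x)\ge1$:
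\begin{itemize}
\item a good transition changes $(\alpha,\beta)$ by $(0,0)$, $(1,0)$ or $(0,1)$;
\item for some $\lambda(x)\ge0$, the good transitions of the last two kinds have total probabilities $\lambda(x)f(\alpha(x))$ and $\lambda(x)f(\beta(x))$ respectively.
\end{itemize}
Then, almost surely on the event that there are finitely many bad steps, $\alpha(\xi_n)$ and $\beta(\xi_n)$ do not both tend to $+\infty$.
\end{lemma}

\begin{proof}
By the Markov property it suffices to start from a state with $\alpha,\beta\ge1$, and to show that almost surely on $\Gamma$ one of the counters stays bounded. Let $(A_n,B_n)$ be the pair $(\alpha(\xi_n),\beta(\xi_n))$, frozen just before the first bad step. It increases to a limit $(A_\infty,B_\infty)$. For $t>0$ put
\[
\psi_t(k)=\prod_{j\ge k}\Big(1-\frac{\ii t}{f(j)}\Big)^{-1},\qquad \psi_t(\infty)=1 .
\]
Since $\sum 1/f<\infty$, the product converges and $\psi_t(k)\to1$ as $k\to\infty$. Moreover, for finite $k$,
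\[
|\psi_t(k)|\le\min\{1,f(k)/t\},\qquad
f(k)\big(\psi_t(k+1)-\psi_t(k)\big)=-\ii t\,\psi_t(k).
\]
Hence $M_n=\psi_t(A_n)\overline{\psi_t(B_n)}$ is a bounded martingale, because
\[
\bb E[M_{n+1}-M_n\mid\mc F_n]=\one_{\Gamma_n}\lambda(\xi_n)\,(-\ii t+\ii t)\,M_n=0 .
\]
Bounded convergence gives
\[
\bb E\big[\psi_t(A_\infty)\overline{\psi_t(B_\infty)}\big]=\psi_t(A_0)\overline{\psi_t(B_0)}.
\]
As $t\to\infty$, the left side tends to $\bb P(A_\infty=B_\infty=\infty)$ and the right side tends to $0$.
\end{proof}

\section{Non conservative zero range process}\label{sec:NCZR}

The NCZR is a Markov chain on $\bb N^V$ with an arbitrary initial state. In the state $\eta$, creation at $v$ has weight $\eta_v^p$, annihilation at $v$ has weight $\eta_v^q$, and a jump from $v$ to any given neighbour has weight $\eta_v^r$. As in \cite{ER}, at an empty vertex these weights are $1$, $0$ and $0$. The probability of a move is its weight divided by the sum of all weights.

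\begin{proof}[Proof of Theorem~\ref{thm:NCZR}]
Let the good transitions be the creations. A creation at a vertex $v$ holding $k$ particles pays the toll
\[
a_v(k)=k^{q-p}+\deg(v)\,k^{r-p}\quad (k\ge1),\qquad a_v(0)=0 .
\]
The weight of this creation times its toll is the total weight of the other moves offered by $v$. Thus $\bar a=b$. A good path pays each $a_v(k)$ at most once. An infinite one pays $a_v(k)$ for some $v$ and all large $k$. Since $\deg(v)\ge1$, the series $\sum_ka_v(k)$ converges exactly when $p>1+\max\{q,r\}$. Both statements about ${\rm Creat}$ now follow from Lemma~\ref{lem:toll}.

If $p>1$, apply Lemma~\ref{lem:counters} with $f(k)=k^p$ to $\alpha=\eta_v$ and $\beta=\eta_w$, for each pair $v\ne w$. Almost surely on ${\rm Creat}$ only one vertex receives infinitely many particles, so ${\rm Mon}$ occurs.

If $p\le1$, fix $v\neq w$ and declare good only the creation at $w$, with toll $\eta_v^p/\eta_w^p$. Then $\bar a$ is the probability of a creation at $v$, so $\bar a\le b$. Along an infinite good path $\eta_v$ is constant and $\eta_w$ runs through all large integers, so the cost is infinite. By Lemma~\ref{lem:toll}(b), almost surely $w$ has no monopoly.
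\end{proof}

\section{The Ant random walk}\label{sec:Ant}

From now on $G$ contains a circuit. Fix $N\ge1$ and $W_1,W_2:\bb N\to(0,\infty)$.

\subsubsection*{Definition of the model}
A \emph{configuration} consists of the positions of the $N$ walkers and of integers $c(v,w)=-c(w,v)$, indexed by the pairs $v\sim w$. Initially $c\equiv0$ and the positions are arbitrary. By conditioning we may take them to be deterministic.

For $\phi\in\bb Z^d$ put
\[
\Upsilon^+(\phi)=\sum_{j:\,\phi(j)>0}W_1(\phi(j)),\qquad
\Upsilon^-(\phi)=\sum_{j:\,\phi(j)\le0}W_2(-\phi(j)).
\]
We write $\Upsilon^\pm(v)$ when $\phi$ is the vector $c(v,\cdot)=(c(v,w))_{w\sim v}$. At each step a walker is chosen uniformly, independently of the past. If it is at $v$, it jumps to $w\sim v$ with probability
\[
\frac{W_1(c(v,w))}{\Upsilon^+(v)+\Upsilon^-(v)}\quad\text{if }c(v,w)>0,\qquad
\frac{W_2(-c(v,w))}{\Upsilon^+(v)+\Upsilon^-(v)}\quad\text{if }c(v,w)\le0 .
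\]
Then $c(v,w)$ increases by one and $c(w,v)$ decreases by one. This defines a Markov chain, whose state space we take to be the set of reachable configurations. We write $c_n$ for the crossing numbers at time $n$. Counting departures and arrivals gives the \emph{flow identity}
\begin{equation}\label{eq:flow}
\sum_{w\sim v}c(v,w)=\#\{\text{walkers that started at }v\}-\#\{\text{walkers now at }v\}.
\end{equation}
So this sum lies in $[-N,N]$, and it can be negative only if $v$ is occupied.

\subsubsection*{Long time behaviour}
Let $V^\infty$ be the set of vertices visited infinitely often, and $E^\infty$ the set of edges crossed infinitely often. The two events of the introduction are as follows.
\begin{itemize}
\item ${\rm Monot}$: there is $m$ such that $(c_n(v,w))_{n\ge m}$ is monotone for all $v\sim w$.
\item ${\rm LocTrapp}$: ${\rm Monot}$ occurs, and $(V^\infty,E^\infty)$ is a union of at most $N$ vertex-disjoint circuits.
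\end{itemize}

The hypotheses below are those of \cite{ER}. A function $f:\bb N\to(0,\infty)$ belongs to $\mc P_\le$ if for each $d\geq 1$ there is $C_d\in(0,\infty)$ such that
\[
f(k_1)+\dots+f(k_d)\le C_d\,f(k_1+\dots+k_d)\qquad\text{for all }k_1,\dots,k_d\in\bb N .
\]
The class $\mc P_\ge$ is defined by the reverse inequality. We also consider the condition that, for some $C<\infty$,
\begin{equation}\label{eq:shift}
W_2(k)\le C\,W_2(\ell)\qquad\text{for all }k,\ell\in\bb N\text{ with }|k-\ell|\le N .
\end{equation}

\begin{theorem}[{\cite[Theorem~4.1]{ER}}]\label{thm:negative}
If $W_1\in\mc P_\le$, $W_2\in\mc P_\ge$, \eqref{eq:shift} holds and $\sum_kW_2(k)/W_1(k)=\infty$, then $\bb P({\rm Monot})=0$.
\end{theorem}

\begin{definition}\label{def:Phi}
Let $\Phi$ be the set of sequences $(\phi_n)_{n\ge0}$ in $\bb Z^d$, with $1\le d\le\Delta$, such that for every $n$:
\begin{enumerate}
\item the coordinates of $\phi_n$ have their sum in $[-N,N]$;
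\item $\phi_{n+1}$ is obtained from $\phi_n$ by adding $1$ to one positive coordinate and subtracting $1$ from one nonpositive coordinate.
\end{enumerate}
\end{definition}

The hypothesis of the main theorem is
\begin{equation}\label{eq:A}
\Lambda:=\sup_{(\phi_n)\in\Phi}\ \sum_{n\ge0}\frac{\Upsilon^-(\phi_n)}{\Upsilon^+(\phi_n)}<\infty .
\end{equation}

\begin{theorem}[{\cite[Theorem~4.3]{ER}}]\label{thm:main}
If \eqref{eq:A} holds, then
\[
\bb P({\rm Monot})=\bb P({\rm LocTrapp})=1 .
\]
Moreover $\sum_k1/W_1(k)<\infty$, unless $G$ consists of a single circuit.
\end{theorem}

\begin{remark}\label{rem:wording}
Our wording differs from that of \cite{ER} in two places, where the literal statement is false.

(i) In \cite[Section~4]{ER}, $E^\infty$ is the set of all edges with both ends in $V^\infty$. We follow the description in the introduction of that paper, since a trapping circuit may have chords. For example, take the complete graph on four vertices, $N=1$, $W_1(k)=k^2$ for $k\ge1$, and $W_2\equiv1$. Then \eqref{eq:A} holds by Appendix~\ref{sec:power}. After a first turn round a circuit of length four, the walker repeats it forever with probability $\prod_{k\ge1}(1+2/k^2)^{-4}>0$.

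(ii) The summability of $1/W_1$ is stated in \cite{ER} without exception. If $G$ is a single circuit, however, $W_1\equiv1$ and $W_2(k)=2^{-k}$ satisfy \eqref{eq:A}. The two probabilistic conclusions remain true in this case, and our proof covers it.
\end{remark}

\section{Proofs for the Ant RW}\label{sec:proofs}

A jump from $v$ to $w$ is \emph{forward} if $c(v,w)>0$ before the jump. A forward jump changes the sign of no crossing number. It adds $1$ to a positive coordinate of $c(v,\cdot)$ and subtracts $1$ from a negative coordinate of $c(w,\cdot)$. Consequently
\begin{equation}\label{eq:monot}
{\rm Monot}=\{\text{all but finitely many jumps are forward}\}.
\end{equation}
Indeed, along forward jumps each crossing number is monotone. Conversely, on ${\rm Monot}$, if infinitely many jumps go from $v$ to $w$ then $c_n(v,w)\to+\infty$, so these jumps are eventually forward.

A vertex $v$ is a \emph{sink} if $c(v,w)\le0$ for all $w\sim v$. A configuration is \emph{free} if no walker stands on a sink.

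Fix a circuit of $G$ and an orientation of it. For $v$ on the circuit let $h(v)$ be the next vertex. For any other $v$ let $h(v)$ be a neighbour that is closer to the circuit. Then
\begin{equation}\label{eq:h}
h(v)\sim v\quad\text{and}\quad h(h(v))\ne v\qquad\text{for all }v\in V .
\end{equation}
An \emph{escape} is a jump from a sink $v$ to $h(v)$. By \eqref{eq:flow}, all crossing numbers out of a sink lie in $[-N,0]$. So every configuration that is not free offers an escape of probability at least
\[
\varepsilon:=\frac{\min_{0\le k\le N}W_2(k)}{N\Delta\,\max_{0\le k\le N}W_2(k)}>0 .
\]

We need two deterministic facts, which are proved in Sections~\ref{sec:escape} and~\ref{sec:cost}.

\begin{lemma}\label{lem:escape}
A forward jump from a free configuration leads to a free configuration. There can be at most $(N+1)|V|$ consecutive escapes.
\end{lemma}

\begin{lemma}\label{lem:cost}
Assume \eqref{eq:A}, and charge each forward jump from $v$ the toll $\Upsilon^-(v)/\Upsilon^+(v)$, evaluated before the jump. Then every path of forward jumps costs at most $(2N+1)|V|\Lambda$.
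\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let the good transitions be the forward jumps, and charge such a jump from $v$ to $w$ the toll
\begin{equation}\label{eq:toll}
\frac{\Upsilon^-(v)}{\Delta\,W_1(c(v,w))}.
\end{equation}
Given that the chosen walker is at $v$, the mean toll is at most $\Upsilon^-(v)/(\Upsilon^+(v)+\Upsilon^-(v))$, which is the probability of a bad jump. Thus $\bar a\le b$.

An infinite good path leaves some vertex $v$ infinitely often. Let $F^+$ be the sum of the positive coordinates of $c(v,\cdot)$, and $F^-$ the sum of the moduli of the others. By \eqref{eq:flow}, $|F^+-F^-|\le N$. Each departure from $v$ raises $F^+$ by one, and nothing else changes $F^+$. So for every large $k$ there is a departure with $F^+=k$, and then $F^->0$. At that departure the hypotheses give
\[
W_1(c(v,w))\le\Upsilon^+(v)\le C\,W_1(k),\qquad
W_2(k)\le C\,W_2(F^-)\le C^2\,\Upsilon^-(v),
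\]
with $C$ independent of $k$. Its toll is therefore at least $W_2(k)/(\Delta C^3W_1(k))$, and the path has infinite cost. Lemma~\ref{lem:toll}(b) and \eqref{eq:monot} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{First step: monotonicity.} Choose the good transitions and their tolls as follows.
\begin{itemize}
\item In a free configuration they are the forward jumps, with the toll of Lemma~\ref{lem:cost}.
\item In any other configuration they are the escapes, with toll $1/\varepsilon$.
\end{itemize}
In the first case $\bar a=b$, because at each occupied vertex $\Upsilon^+>0$ and
\[
\frac{\Upsilon^+}{\Upsilon^++\Upsilon^-}\cdot\frac{\Upsilon^-}{\Upsilon^+}=\frac{\Upsilon^-}{\Upsilon^++\Upsilon^-}.
\]
In the second case $\bar a\ge1\ge b$. By Lemma~\ref{lem:escape}, a good path consists of at most $(N+1)|V|$ escapes followed by forward jumps only. By Lemma~\ref{lem:cost} it costs at most
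\[
(N+1)|V|/\varepsilon+(2N+1)|V|\Lambda .
\]
Lemma~\ref{lem:toll}(a) shows that almost surely the trajectory is eventually a good path, and hence eventually makes only forward jumps. So $\bb P({\rm Monot})=1$.

\emph{Second step: one exit per vertex.} Call $w$ an \emph{exit} of $v$ if infinitely many jumps go from $v$ to $w$. On ${\rm Monot}$ this forces $c_n(v,w)\to+\infty$, so $v$ is then not an exit of $w$. Almost surely every walker jumps infinitely often, so each $v\in V^\infty$ is entered and left infinitely often. In particular it has an exit, and we claim that almost surely it has only one.

If $\Delta=2$, that is, if $G$ is a single circuit, then $v$ is an exit of one of its two neighbours. Only the other neighbour can be an exit of $v$.

If $\Delta\ge3$, the sequence $\phi_n=(n+1,-n-1,0)$ belongs to $\Phi$, so
\[
W_2(0)\sum_{k\ge1}\frac1{W_1(k)}\le\Lambda<\infty .
\]
Take two distinct neighbours $w,w'$ of $v$. Apply Lemma~\ref{lem:counters} with all forward jumps as the good transitions, and with
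\[
f=W_1,\quad \alpha=c(v,w),\quad \beta=c(v,w'),\quad
\lambda=\frac{\#\{\text{walkers at }v\}}{N\,(\Upsilon^+(v)+\Upsilon^-(v))}.
\]
By the first step and \eqref{eq:monot}, almost surely $w$ and $w'$ are not both exits of $v$.

\emph{Third step: trapping.} Let $g(v)\in V^\infty$ be the exit of $v\in V^\infty$. From some time on, every jump goes from a vertex $v\in V^\infty$ to $g(v)$. So each walker ends up going round a cycle of the map $g$. Distinct cycles of a map are disjoint, and those of $g$ are circuits because $g(g(v))\ne v$. The at most $N$ circuits reached by the walkers make up $(V^\infty,E^\infty)$.
\end{proof}

\subsection{Leaving the sinks}\label{sec:escape}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Consider a forward jump from $u$ to $v$ in a free configuration. It does not change the set of sinks, so we only have to show that $v$ is not a sink. If it were, then before the jump $\sum_wc(v,w)\le c(v,u)<0$. By \eqref{eq:flow} the sink $v$ would already be occupied, a contradiction.

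An escape from $v$ requires $c(v,h(v))\in[-N,0]$ and raises this number by one. By \eqref{eq:h}, no escape lowers it. So a run of escapes contains at most $N+1$ from each vertex.
\end{proof}

\subsection{The cost of a forward path}\label{sec:cost}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Fix a path of forward jumps, a vertex $v$ and an integer $s\in[-N,N]$. List the vectors $c(v,\cdot)$ seen just before those departures from $v$ at which $\sum_wc(v,w)=s$. By \eqref{eq:flow}, it suffices to show that these departures cost at most $\Lambda$ in total. We may assume that the list is not empty and that $c(v,\cdot)$ has a nonpositive coordinate, since otherwise the cost is zero.

Two consecutive vectors of the list have the same sum. They are therefore separated by equally many departures from $v$ and arrivals at $v$, at least one of each. A departure adds $1$ to a positive coordinate and an arrival subtracts $1$ from a negative one. As no sign ever changes, these operations can be reordered into pairs, each of which is a move as in Definition~\ref{def:Phi}(2). If the list is finite, continue after its last vector with arbitrary moves of this kind. The list is then a subsequence of an element of $\Phi$, and \eqref{eq:A} gives the bound.
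\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

\noindent\emph{Proof of part} (1). Use the toll \eqref{eq:toll}, for which $\bar a\le b$. Take an infinite forward path and a vertex $v$ that it leaves infinitely often. The largest coordinate of $c(v,\cdot)$ increases to infinity by unit steps. So for every large $k$ there is a departure along an edge with $c(v,w)=\max_uc(v,u)=k$. At that moment, by \eqref{eq:flow}, the most negative coordinate has modulus between $(k-N)/\Delta$ and $\Delta k+N$. Whatever the signs of $p$ and $q$, the toll is then at least $\gamma k^{q-p}$, with $\gamma>0$ independent of $k$. For $p\le1+q$ the cost is infinite, and Lemma~\ref{lem:toll}(b) and \eqref{eq:monot} give $\bb P({\rm Monot})=0$.

\medskip
\noindent\emph{Proof of part} (2). Let $q_+=\max\{q,0\}$. For $(\phi_n)\in\Phi$ let $F_n$ be the sum of the positive coordinates of $\phi_n$, so that $F_n\ge n+1$. The largest coordinate is at least $F_n/\Delta$, and the nonpositive ones have modulus at most $F_n+N$. Hence
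\[
\frac{\Upsilon^-(\phi_n)}{\Upsilon^+(\phi_n)}\le
\frac{\Delta\max\{W_2(0),1\}\,(F_n+N)^{q_+}}{(F_n/\Delta)^p}\le C\,(n+1)^{q_+-p},
\]
with $C$ independent of the sequence. Since $p>1+q_+$, condition \eqref{eq:A} holds and Theorem~\ref{thm:main} applies. \qed

\end{document}
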